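\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\coh}{\mathbf{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sTor}{\mathcal{T}or}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
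\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
\newcommand{\ku}{\mathcal U}
\newcommand{\kv}{\mathcal V}
\newcommand{\kw}{\mathcal W}
\newcommand{\kx}{\mathcal X}

\begin{document}

\title[Hyperk\"ahler moduli spaces and their general fibre]{Formal deformations of hyperk\"ahler moduli spaces and the derived category of their general fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts, Macr\`i and Stellari showed that the two natural derived categories of the general fibre of a formal deformation agree for surfaces with trivial canonical bundle. We prove this in every even dimension, for all formal deformations of smooth projective moduli spaces of stable objects on twisted K3 surfaces and of generalized Kummer varieties. The deformation need not be algebraizable, and the equivalence holds already on the formal scheme.
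\end{abstract}

\keywords{Derived categories, formal deformations, hyperk\"ahler manifolds}
\maketitle

\section{Introduction}

Let $\kx\to\Spf(\CC[[t]])$ be a formal deformation of a smooth complex projective variety $X$. In \cite{HMS}, Huybrechts, Macr\`i and Stellari describe its general fibre by the two quotients
\[
\coh(\kx_K):=\coh(\kx)/\coh(\kx)_0,\qquad \Db(\kx_K):=\Db(\kx)/\Db_0(\kx).
\]
Here $\Db(\kx)$ consists of the bounded complexes of $\ko_\kx$-modules with coherent cohomology, and the subscript $0$ refers to objects killed by a power of $t$. Their main theorem concerns surfaces with trivial canonical bundle: $\Db(\kx_K)$ has Serre functor $[2]$ and is equivalent to $\Db(\coh(\kx_K))$.

Their Serre functor exists in any dimension, so the issue is the equivalence. Its proof is modelled on that of Bondal and Van den Bergh for compact complex surfaces \cite[Prop.\ 5.2.1]{BV}. On a surface only $\Ext^2$ has to be examined, and Serre duality turns it into a $\Hom$. For algebraizable deformations one can use scheme theory instead, in any dimension (see \cite{Mo}). Neither method reaches the intermediate $\Ext$-groups on a non-algebraic deformation of higher dimension. We treat these for the hyperk\"ahler manifolds built from K3 and abelian surfaces.

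Below, $v$ is a primitive Mukai vector, $\sigma$ is a $v$-generic stability condition in Bridgeland's distinguished component, and $M_\sigma(v)$ is the moduli space of $\sigma$-stable objects of class $v$.

\begin{thm}\label{thm:main}
Let $X$ be either
\begin{enumerate}
\item[(a)] $M_\sigma(v)$ for a projective twisted K3 surface $(S,\alpha)$ and $v^2\geq2$, or
\item[(b)] the Albanese fibre of $M_\sigma(v)$ for an abelian surface $S$ and $v^2\geq6$.
\end{enumerate}
Then for every formal deformation $\kx\to\Spf(\CC[[t]])$ of $X$ the natural functors
\[
\Db(\coh(\kx))\longrightarrow\Db(\kx)\qquad\text{and}\qquad\Db(\coh(\kx_K))\longrightarrow\Db(\kx_K)
\]
are equivalences. In particular, $\Db(\coh(\kx_K))$ is a $\CC((t))$-linear triangulated category with Serre functor $[\dim X]$.
\end{thm}

This covers all Hilbert schemes of points on projective K3 surfaces, all generalized Kummer varieties of abelian surfaces and, by \cite{PM}, all projective manifolds of K3$^{[n]}$-type of Picard number at least four. There is no condition on the deformation. For a very general one, $\kx$ carries no non-trivial line bundle. The first equivalence was expected for surfaces in \cite[Rem.\ 3.12]{HMS}, and Lemma \ref{lem:integral} confirms this as well.

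\medskip

The proof has three ingredients.

(A) If the equivalence fails at the generic point of a subvariety, then the cohomology of all complexes at that point carries a natural operator which lowers the degree and is not nilpotent (Proposition \ref{prop:theta}). The passage to generic points is in the spirit of \cite{Be}. The operator comes from rational homotopy theory, applied to a Tannakian category as in \cite{Toen}.

(B) Every deformation of $X$ is induced by a non-commutative deformation of $S$ (Proposition \ref{prop:deform}). This idea is due to Markman and Mehrotra \cite{MM}, who approach it through comonads; see \cite{To} for the first order theory. Tensor powers of the universal $\Ext$-complex then detect the diagonal, as in \cite{Ma}.

(C) If $\Pic(\kx)$ is negative definite, the general fibre of the deformed surface has a heart of finite length with arbitrarily large simple objects. Extending the universal family by them makes all relevant cohomology sheaves locally free. The operator of (A) can then be shown to vanish one variable at a time (Section \ref{sec:minimal}).

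\medskip

One would like to have Theorem \ref{thm:main} for every projective hyperk\"ahler manifold. We do not prove this: the argument needs the surface $S$. In particular it says nothing about O'Grady's examples.

Section \ref{sec:crit} contains the general criterion and Section \ref{sec:surface} the deformation of the surface. The theorem is proved in Section \ref{sec:neg} when $\Pic(\kx)$ is negative definite and in Section \ref{sec:rest} otherwise. A lemma on t-structures is deferred to the Appendix.

\bigskip
\noindent{\bf Notation.} We put $R:=\CC[[t]]$, $R_n:=R/(t^{n+1})$ and $K:=\CC((t))$, and $R'$ denotes any of the rings $\CC[[t^{1/e}]]$. A \emph{point} of a rigid space over $K$ is a $\overline K$-valued point. A \emph{subvariety} is an irreducible reduced closed analytic subspace. For a rigid space, $\Db$ and $\mathrm D^-$ refer to complexes with coherent cohomology. Functors applied to complexes are derived, and obvious pull-backs are suppressed.

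\section{A criterion for the general fibre}\label{sec:crit}

A class in $\Ext^k(E,F)$ is \emph{effaceable} if it is killed by an epimorphism $E'\to E$ of coherent sheaves. By \cite[Prop.\ 3.1.16]{BBD}, the functor $\Db(\coh)\to\Db$ is an equivalence if and only if all classes with $k>0$ are effaceable. This is also equivalent to each of them being killed by a monomorphism $F\to F'$. For $k=1$ both conditions always hold.

\subsection{From the general fibre to the formal scheme}

\begin{lem}\label{lem:integral}
Let $\kx$ be any formal deformation. If $\Db(\coh(\kx_K))\to\Db(\kx_K)$ is an equivalence, then so is $\Db(\coh(\kx))\to\Db(\kx)$.
\end{lem}

\begin{proof}
Let $\xi\in\Ext^k(E,F)$ with $k\geq2$. Morphisms on the general fibre are obtained by inverting $t$ \cite[Props.\ 2.3, 2.9]{HMS}. Hence $\xi$ is killed by a map $F\to F'$ with torsion kernel. For $n\gg0$ this kernel injects into $F/t^nF$. The morphism $E\to(F/t^nF)[k]$ factors through the cone of $t^n:E\to E$, a torsion complex in degrees $-1$ and $0$. Since $\Db_0(\kx)=\Db(\coh(\kx)_0)$ by \cite[Prop.\ 2.5]{HMS}, it is killed by a monomorphism $F/t^nF\to F''$. So $F\to F'\oplus F''$ is injective and kills $\xi$.
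\end{proof}

Let $Y$ be the rigid analytic general fibre of $\kx$. Then $\coh(\kx_K)=\coh(Y)$, and an affine cover shows that $\Ext^*_\kx(E,F)\otimes K=\Ext^*_Y(E_K,F_K)$. Thus $\Db(\kx_K)=\Db(Y)$. For $X$ hyperk\"ahler, $H^1(X,\ko_X)=0$ implies that $\omega_{\kx/R}$ is trivial, so $\Db(Y)$ has Serre functor $[\dim X]$ by \cite[Prop.\ 3.5]{HMS}. It therefore remains to prove that $\Db(\coh(Y))\to\Db(Y)$ is an equivalence.

\subsection{Reduction to generic points}

Here $Y$ is any smooth proper rigid space over $K$. For a subvariety $Z$, let $\coh(Z_\eta)$ and $\Db(Z_\eta)$ be the quotients of $\coh(Z)$ and $\Db(Z)$ by the \emph{torsion} objects, i.e.\ those with nowhere dense support.

\begin{definition}
A subvariety $Z'\subsetneq Z$ is a \emph{zero locus} in $Z$ if there is a coherent sheaf $W$ on $Z$ with a non-torsion section $s$ such that, at the general point of $Z'$, the sheaf $W$ is locally free and $s$ vanishes.

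A complex in $\mathrm D^-(Z)$ is \emph{regular along $Z'$} if each of its cohomology sheaves is locally free at the general point of $Z'$.
\end{definition}

\begin{lem}\label{lem:thick}
If $Z'$ is not a zero locus in $Z$, the complexes regular along $Z'$ form a thick subcategory.
\end{lem}

\begin{proof}
Let $\phi$ be a map of generic rank $r$ between regular sheaves. The section $\bigwedge^r\phi$ does not vanish at the general point of $Z'$. So $\phi$ has constant rank there, and its kernel and cokernel are regular. Extensions and summands of regular sheaves are clearly regular.
\end{proof}

The next two statements allow sheaves twisted by a fixed $\mathbb G_m$-gerbe on $Y$, possibly of infinite order.

\begin{prop}\label{prop:crit}
Assume that for every subvariety $Z\subset Y$:
\begin{enumerate}
\item[(a)] $\Db(\coh(Z_\eta))\to\Db(Z_\eta)$ is an equivalence;
\item[(b)] every subvariety $Z'\subsetneq Z$ is a zero locus in $Z$.
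\end{enumerate}
Then $\Db(\coh(Y))\to\Db(Y)$ is an equivalence.
\end{prop}

\begin{proof}
Fix $Z$ and a torsion free injective object $I$ of $\Ind\coh(Z)$. The $\Ext$'s into $I$ are defined as colimits over its coherent subsheaves.

\emph{Step 1: $\Hom_Z(C,I)=0$ for every torsion complex $C\in\Db(Z)$.}
By adjunction and the local-to-global spectral sequence, it suffices to show $\sExt_Z^j(\ko_Z/J,I)=0$ for all $j$ and all coherent ideals $J\neq0$. Suppose not, and take $j$ minimal. Let $Z'$ be an associated subvariety of a non-zero coherent subsheaf of $\sExt_Z^j(\ko_Z/J,I)$. Then
\[
\sExt^j_Z(\ko_{Z'},I)=\sHom(\ko_{Z'},\sExt^j_Z(\ko_Z/J,I))
\]
is non-zero at the general point of $Z'$. Take $(W,s)$ as given by (b). The map $s:I\to I\otimes W$ is injective, hence split. But it induces zero on $\sExt_Z^j(\ko_{Z'},-)$ at the general point of $Z'$, a contradiction.

\emph{Step 2: for $E\in\coh(Y)$ one has}
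\begin{equation}\label{eq:tor}
\Ext^k_Y(E,I)=\Hom(\sTor^Y_k(E,\ko_Z),I).
\end{equation}
Let $G\to F[k]$ be a morphism on $Z$, with $k>0$ and $F\subset I$ coherent. By (a), after an injection $F\to F'$ it factors through a torsion complex. Extending $F\to I$ to $F'$ and using Step 1 gives $\Ext_Z^k(G,I)=0$. Now \eqref{eq:tor} follows by adjunction.

\emph{Step 3: the classes in $\Ext^k_Y(E,I)$, $k>0$, are effaceable.}
Apply \eqref{eq:tor} in degree one to the injective hull of $\sTor_1^Y(E,\ko_Z)$ modulo its torsion. This gives an extension $E_1\twoheadrightarrow E$ whose connecting map is generically injective on $\sTor_1^Y(E,\ko_Z)$. Repeating, we get epimorphisms $\cdots\to E_2\to E_1\to E$, each generically zero on $\sTor_1^Y(-,\ko_Z)$.

Localize at a generic point of $Z$ in an affinoid chart. Let $\kappa$ be the residue field and let $D$ be the colimit of the Matlis duals of the $E_n$. Then $D$ is supported at the closed point and
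\[
\Ext^j(\kappa,D)=\varinjlim\operatorname{Tor}_j(E_n,\kappa)^*.
\]
This vanishes for $j=1$. So $D$ is injective, and it vanishes for $j=k$. Hence $E_n\to E$ is generically zero on $\sTor_k^Y(-,\ko_Z)$ for $n\gg0$, and we conclude by \eqref{eq:tor}.

\emph{Step 4.} We show by induction on $k\geq2$ that every $\xi\in\Ext_Y^k(E,F)$ is effaceable. By filtering $F$ we may assume that it is torsion free on a subvariety $Z$. Apply Step 3 to its injective hull. After an epimorphism $E'\to E$, the class $\xi$ dies in some coherent $F'\supset F$. It then comes from $\Ext^{k-1}_Y(E',F'/F)$, and the induction hypothesis applies.
\end{proof}

\begin{cor}\label{cor:proj}
If $Y$ is projective, the equivalence holds for any twist.
\end{cor}

\begin{proof}
Hypersurfaces give (b). For twisted sheaves $E,F$ on $Z$, the sheaves $\sExt^j(E,F)$ are untwisted, hence algebraic. So $\Ext^k(E,F)$ vanishes on $Z_\eta$ for $k>0$, which gives (a).
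\end{proof}

\subsection{Lowering operators}

Now there is no twist. Fix a subvariety $Z$ and an integral affinoid open subset $U\subset Z$ with fraction field $L$. Taking the fibre over $L$ defines a tensor functor $\omega:\Db(Z_\eta)\to\Db(L)$.

A \emph{lowering operator} on $Z$ is a family of natural maps
\[
\theta:H^i\omega(C)\longrightarrow H^{i-j}\omega(C),\qquad C\in\Db(Z_\eta),
\]
for a fixed $j>0$, which commutes with shifts and satisfies $\theta_{V\otimes C}=1\otimes\theta_C$ for every sheaf $V$. It vanishes on direct sums of shifted sheaves. If $\theta^a$ and $\theta^b$ vanish on two terms of a triangle, then $\theta^{a+b}$ vanishes on the third.

\begin{prop}\label{prop:theta}
If condition {\rm(a)} of Proposition \ref{prop:crit} fails for $Z$, there is a lowering operator on $Z$ no power of which vanishes identically.
\end{prop}

\begin{proof}
We use the natural enhancements. The category $\Db(Z_\eta)$ is the bounded part of the quotient of $\mathrm D^-(Z)$ by the complexes with torsion cohomology, so it is symmetric monoidal. Its heart $\coh(Z_\eta)$ is rigid, and $\omega$ is exact and faithful on it.

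Let $I\in\Ind\coh(Z_\eta)$ represent $V\mapsto\omega(V)^*$. It is an injective object and a commutative $L$-algebra, and the projection formula gives $V\otimes I\cong\omega(V)\otimes_LI$. Put
\[
\Gamma(C):=R\Hom(\ko,C\otimes I),\qquad A:=\Gamma(\ko).
\]
Then $A$ is a commutative dg algebra over $L$, and $\Gamma(C)$ is an $A$-module. For sheaves $V$ we have $\Gamma(V\otimes C)\cong\omega(V)\otimes_L\Gamma(C)$. The counit $\omega(I)\to L$ yields a natural map
\begin{equation}\label{eq:fibre}
\Gamma(C)\otimes_AL\longrightarrow\omega(C).
\end{equation}
It is an isomorphism for sheaves, hence for all $C$.

We have $H^{<0}(A)=0$ and $H^0(A)=L$, and $H^1(A)=0$ as $I$ is injective. Moreover $H^*(A)$ is bounded. Indeed, by Artin--Rees, a morphism from a non-zero ideal $J\subset\ko_Z$ to a torsion complex vanishes on a smaller non-zero ideal. So $\Hom_{Z_\eta}(\ko,V[k])=\varinjlim_J\Ext^k_Z(J,V)$. Local cohomology vanishes above $\dim Z$, so this is zero for $k$ beyond a bound independent of $V$.

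If $A\simeq L$, every morphism $V\to V'[k]$ with $k>0$ is killed by the injection $V'\to V'\otimes I$, and (a) holds. So the minimal Sullivan model $(\bigwedge Q,d)$ of $A$ has $Q\neq0$, in degrees $\geq2$ (see \cite[\S\S12, 16]{FHT}). There is a generator $x\in Q$ of odd degree $j+1$, for otherwise $d=0$ and $H^*(A)$ would be unbounded.

The acyclic closure $P=\bigwedge Q\otimes\bigwedge\overline Q$, with $\overline Q=Q[1]$, is a semifree resolution of $L$, and $L\otimes_AP=\bigwedge\overline Q$ has zero differential. Choose a homogeneous functional on $\overline Q$ with $\overline x\mapsto1$. It defines a closed $A$-linear derivation $P\to L$. As $P\to L$ is a surjective quasi-isomorphism, this lifts to a closed $A$-linear derivation $\theta:P\to P$ of degree $-j$. Since $j$ is even, $\theta^N(\overline x^N)=N!$. So $\theta$ is not nilpotent on $H^*(L\otimes_AL)$. Through \eqref{eq:fibre} it defines a lowering operator.

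Finally, let $C_\infty\in\Ind\Db(Z_\eta)$ be the image of $L$ under the right adjoint of $\omega$. Then $\Gamma(C_\infty)=\omega(I)$ is non-zero and concentrated in degree zero. It is therefore a sum of copies of the $A$-module $L$. Thus $\theta^N\neq0$ on $C_\infty$. As $C_\infty$ is a filtered colimit of objects of $\Db(Z_\eta)$, we get $\theta^N\neq0$ on one of them.
\end{proof}

The next lemma passes from constant points to a moving point. In it, $Y$ is the general fibre of $\kx$, so that $Y(K)=\kx(R)$ is Zariski dense in $Y$, also after finite extensions of $K$.

\begin{lem}\label{lem:hartogs}
Let $\kg\in\Db(Y\times Y)$ have locally free cohomology. Suppose that there is a vector bundle $\ke$ on $Y\times Y$ such that, for every point $z$ and every $i$, some morphism $\ke|_{z\times Y}\to\kg|_{z\times Y}[i]$ is surjective on $\kh^0$. If a lowering operator $\theta$ on $Z$ vanishes on $\kg|_{Z\times y}$ for all $y\in Y(K)$, then it vanishes on the restriction of $\kg$ to the diagonal of $Z$.
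\end{lem}

\begin{proof}
Let $P:=p_{1*}(\ke^\vee\otimes\kg)|_Z$. For $g:Z\to Y$, let $\ke_g$ and $\kg_g$ be the restrictions to the graph of $g$, and let $\mathrm{ev}_g:\ke_g\otimes P\to\kg_g$ be the evaluation. An element $\phi\in H^i\omega(P)$ induces a map $\overline\phi:\ke\to\kh^i(\kg)$ over $U\times Y$, up to a denominator in $\ko(U)$. For $e\in\omega(\ke_g)$ we have $\mathrm{ev}_g(e\otimes\phi)=\overline\phi(e)$. Hence
\[
\theta(\mathrm{ev}_g(e\otimes\phi))=\mathrm{ev}_g(e\otimes\theta\phi)=\overline{\theta\phi}(e).
\]
Taking $g$ constant shows that $\overline{\theta\phi}$ vanishes on $U\times y$ for all $y\in Y(K)$. So $\overline{\theta\phi}=0$. Now let $g$ be the inclusion. By the hypothesis and base change at a general $z$, the elements $\mathrm{ev}_g(e\otimes\phi)$ span $H^*\omega(\kg_g)$. They are all killed by $\theta$.
\end{proof}

\section{Deforming the surface}\label{sec:surface}

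From now on $X$ and $\kx$ are as in Theorem \ref{thm:main}, and $Y$ is the general fibre.

\subsection{The special fibre}\label{sec:facts}

Put $\kd_0:=\Db(S,\alpha)$, with $\alpha=1$ in case (b). Let $\Lambda_0$ be its algebraic Mukai lattice, of signature $(2,\rho(S))$. A \emph{root} is a class of square $-2$. Let $\ku_0$ be the universal object on $S\times X$, twisted by a gerbe $\beta_0$ on $X$, and put $\Phi(E):=p_{X*}\sHom(\ku_0,E)$. We use the following facts; see \cite{Br,HMS2} for (F1) and \cite{BM1,BM2,MYY,Y1,Y2} for the others.

\begin{enumerate}
\item[(F1)] Write central charges as $(a+ib,-)$. The distinguished component is a covering over the set of pairs $(a,b)$ which span a suitably oriented positive plane orthogonal to no root. For rational $a,b$ the heart is noetherian \cite[Prop.\ 5.0.1]{AP}.
\item[(F2)] For every stability condition in this component, every class of positive square contains a semistable object.
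\item[(F3)] $X$ is a projective hyperk\"ahler manifold. The map $\vartheta:w\mapsto c_1(\Phi(w))$ is a Hodge isometry from $v^\perp$, taken in the full Mukai lattice, onto $H^2(X,\mathbb Z)$.
\item[(F4)] If $f\in\Lambda_0$ is primitive and isotropic and $\sigma$ is generic, then $S'=M_\sigma(f)$ is a K3 or abelian surface, and its universal object gives an equivalence $\kd_0\cong\Db(S',\alpha')$.
\end{enumerate}

Both $HH^*(\kd_0)$ and $H^*(X,\ko_X)$ act on $\ku_0$. Let $\chi$ denote the resulting maps to $\Ext^*(\ku_0,\ku_0)$.

\begin{lem}\label{lem:HH}
{\rm i)} The map $\chi:HH^2(\kd_0)\oplus H^2(X,\ko_X)\to\Ext^2(\ku_0,\ku_0)$ is bijective, and $\chi$ is injective on $HH^3(\kd_0)$.

{\rm ii)} For $E\in\kd_0$, the map $\mathrm{tr}\circ\Phi:\Ext^2(E,E)\to H^2(X,\ko_X)\cong\CC$ is a non-zero multiple of the Serre trace.
\end{lem}

\begin{proof}
Tensoring with a twisted vector bundle $G$ identifies twisted and untwisted Hochschild homology, since the class of $\ke nd(G)$ acts invertibly. Do this on $S$ and on $X$. By \cite[Thm.\ 1.2]{MS}, the map $\Phi_*$ on Hochschild homology then becomes the cohomological transform, up to multiplication by units on both sides. So (F3) shows that
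\begin{equation}\label{eq:low}
H^{\rm even}(S,\CC)\xrightarrow{\ \Phi_*\ }H^*(X,\CC)\longrightarrow H^0(X,\CC)\oplus H^2(X,\CC)
\end{equation}
is bijective. Both functionals in ii) factor through the line $HH_{-2}(\kd_0)=H^{0,2}(S)$, so ii) follows.

Let $\sigma_S$ span $HH_2(\kd_0)$. Then $\xi\mapsto\xi\sigma_S$ is an isomorphism from $HH^*(\kd_0)$ to $HH_{2-*}(\kd_0)$. If $\chi(\xi)=\chi(\zeta)$ with $\zeta\in H^*(X,\ko_X)$, then $\Phi_*(\xi\sigma_S)=\pm\zeta\Phi_*(\sigma_S)$ by functoriality (see \cite[Prop.\ 6.1]{AT}). For $\xi,\zeta$ of degree two, the right hand side has no component of degree less than four. So $\xi=0$ by \eqref{eq:low}. The component of $\Phi_*(\sigma_S)$ of degree two is a symplectic form, so $\zeta=0$ too.

In the same way, $\chi$ is injective on $HH^4(\kd_0)$. By Serre duality this is the socle of the algebra $HH^*(\kd_0)$. So $\chi$ is injective on the whole algebra.

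It remains to compare dimensions. The relative $\Ext$-sheaves of $\ku_0$ over $X$ are $\ko_X$, $T_{M_\sigma(v)}|_X$ and $\ko_X$, and the normal bundle of $X$ in $M_\sigma(v)$ is trivial. Hence
\[
\dim\Ext^2(\ku_0,\ku_0)\leq h^1(T_X)+2=b_2(X)=\dim HH^2(\kd_0)+1.\qedhere
\]
\end{proof}

\subsection{The deformed category}

Choose an Azumaya algebra $\mathcal R$ of class $\alpha$ and a finite affine cover of $S$ closed under intersections. Presheaves of $\mathcal R$-modules on this cover are modules over the algebra $B_0:=\bigoplus_{V\subset U}\mathcal R(V)$. By \v Cech descent, for $T$ smooth, $\Db(S\times T,\alpha)$ is a full subcategory of the perfect complexes of $B_0\otimes\ko_T$-modules. Moreover $HH^*(B_0)=HH^*(\kd_0)$; see \cite{LV}.

Let $B$ be a flat, $t$-adically complete deformation of the algebra $B_0$ over $R$. For a smooth proper formal scheme $\kt$ over $R$, let $\kd(\kt)$ be the homotopy limit over $n$ of the categories of perfect complexes of $B\otimes_R\ko_{\kt_n}$-modules whose restriction to $\kt_0$ lies in $\Db(S\times\kt_0,\alpha)$. We use the same definition over $R'$ and in the presence of a gerbe on $\kt$.

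These categories have pull-backs, tensor products with $\Db(\kt)$, direct images along projections, and relative Hom's $\sHom(E,F)\in\Db(\kt)$. Base change and the projection formula hold. All of this reduces to the special fibre by Nakayama's lemma. We write $\kd(R):=\kd(\Spf R)$ and
\[
\overline\kd:=\varinjlim_{R'}\kd(R')[1/t].
\]
An object $E\in\kd(\kx)$ has a fibre $E_y\in\overline\kd$ at each point $y$ of $Y$.

\begin{prop}\label{prop:deform}
There are a deformation $B$ of $B_0$ and an extension $\beta$ of $\beta_0$ to $\kx$ such that $\ku_0$ lifts to $\ku\in\kd(\kx,\beta)$.
\end{prop}

\begin{proof}
Suppose that $(B_n,\beta_n,\ku_n)$ is given over $R_n$. We use the usual obstruction calculus for modules \cite{Lo1,Lo2}. The gerbe extends because $H^3(X,\ko_X)=0$. Lift the multiplication of $B_n$ and a cochain model of $\ku_n$ arbitrarily. The associator gives the obstruction $o_3\in HH^3(B_0)$ to extending $B_n$. The failure of the module equations is a $2$-cochain whose coboundary represents $\pm\chi(o_3)$. So $o_3=0$ by Lemma \ref{lem:HH}.

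For an associative extension $B_{n+1}$, this $2$-cochain is a cocycle. Its class $o\in\Ext^2(\ku_0,\ku_0)$ is the obstruction to lifting $\ku_n$. Changing $(B_{n+1},\beta_{n+1})$ by $(\xi,\zeta)\in HH^2(B_0)\oplus H^2(X,\ko_X)$ changes $o$ by $\chi(\xi)+\chi(\zeta)$. By Lemma \ref{lem:HH} we can achieve $o=0$.
\end{proof}

The functor $\Phi=\sHom(\ku,-)$ is now defined on $\kd(R')$. For $w\in\Lambda_0$, the determinant $\det\Phi(w)$ is a line bundle on $X$ twisted by a power of $\beta_0$. Let $\Lambda\subset\Lambda_0$ be the set of those $w$ for which it extends to $\kx$, twisted by the same power of $\beta$. Extensions are unique, as $H^1(X,\ko_X)=0$, and obstructions are additive. So $\Lambda$ is a primitive sublattice, and it does not change if $R$ is replaced by $R'$.

Mukai vectors of objects of $\kd(R')$ lie in $\Lambda$. In particular $v\in\Lambda$. Therefore
\begin{equation}\label{eq:lattice}
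\Lambda_{\mathbb Q}=\mathbb Qv\oplus\vartheta^{-1}(\Pic(\kx))_{\mathbb Q}.
\end{equation}

\begin{lem}\label{lem:lift}
{\rm i)} For $E,F\in\overline\kd$, the spaces $\Ext^i(E,F)$ and $\Ext^{2-i}(F,E)$ are dual.

{\rm ii)} A stable object of $\kd_0$ with class in $\Lambda$ lifts to $\kd(R)$.
\end{lem}

\begin{proof}
i) As $H^{\rm odd}(X,\ko_X)=0$, the complex $R\Gamma(\kx,\ko_\kx)$ is a sum of even shifts of $R$. Composition followed by $\mathrm{tr}\circ\Phi$ therefore defines a pairing $R\Hom(E,F)\otimes R\Hom(F,E)\to R'[-2]$ on $\kd(R')$. It is perfect on the special fibre by Lemma \ref{lem:HH} ii), hence perfect.

ii) Let $o\in\Ext^2(E_0,E_0)\cong\CC$ be the obstruction to extending a lift $E_n$. Then $\mathrm{tr}\,\Phi(o)$ is the obstruction to extending $\det\Phi(E_n)$, which vanishes. So $o=0$ by Lemma \ref{lem:HH} ii).
\end{proof}

\subsection{The diagonal}\label{sec:diag}

The complex $\sHom(p_1^*\ku,p_2^*\ku)$ on $\kx\times_R\kx$ has Tor-amplitude $[0,2]$. Its top cohomology is a line bundle on the diagonal. On $X\times X$ this is standard: it follows from stability and the non-degeneracy of the Yoneda pairing on $\Ext^1$ (cf.\ \cite{Ma}). On $\kx\times_R\kx$, the restriction of the top cohomology to the diagonal is locally cyclic. It is non-zero at every point of $Y$ by Lemma \ref{lem:lift} i), so it is a line bundle. The restriction map is thus a surjection onto an $R$-flat sheaf and is bijective modulo $t$. Hence it is bijective. By duality, $\Ext^*(\ku_y,\ku_{y'})$ is concentrated in degree one for $y\neq y'$.

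Suppose that $M\in\Db(\kx,\beta)$ restricts to a non-zero vector bundle on $Y$. We will exhibit such an $M$ whenever we use this subsection. Then $\kv:=\ku\otimes M^\vee$ lies in the untwisted category $\kd(\kx)$. Put $\kf:=\sHom(p_1^*\kv,p_2^*\kv)$, fix an integer $m$ larger than the rank of $\kh^1(\kf)$, and define
\[
\Psi:\Db(Y)\to\Db(Y),\qquad\Psi(C):=p_{1*}(\kf^{\otimes m}\otimes p_2^*C).
\]

\begin{lem}\label{lem:reduce}
Theorem \ref{thm:main} holds for $\kx$ if every subvariety $Z\subset Y$ satisfies:
\begin{enumerate}
\item[(i)] if $Z'\subsetneq Z$ is not a zero locus, then $\Psi(C)|_Z$ is regular along $Z'$ for all $C$;
\item[(ii)] for each lowering operator $\theta$ on $Z$ there is an $N$ such that $\theta^N$ vanishes on $\Psi(C)|_Z$ for all $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Off the diagonal, $\kf$ is a vector bundle of rank less than $m$ placed in degree one. So the summand $\mathrm{Sym}^m\kf$ of $\kf^{\otimes m}$ is supported on the diagonal. Its top cohomology, in degree $2m$, is a non-zero vector bundle $G$ on the diagonal. Let $\Psi'$ be the corresponding summand of $\Psi[2m]$. This functor is local on $Y$. There is a natural map $\Psi'(C)\to G\otimes C$, which for a sheaf $C$ is surjective on the top cohomology $\kh^0$.

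It follows that $\Psi'(\ko_{Z'})|_Z$ has support exactly $Z'$. It is not regular along $Z'$, so (i) gives condition (b) of Proposition \ref{prop:crit}.

Let $i:Z\to Y$ be the inclusion and $C\in\Db(Z)$. Near a general point, $C$ is a sum of shifts of $\ko_Z$. So $\Psi'(i_*C)|_Z\to G\otimes C$ is surjective on $H^*\omega$, and (ii) shows that $\theta^N$ vanishes on $C$. Condition (a) now follows from Proposition \ref{prop:theta}.
\end{proof}

\section{Negative definite Picard lattices}\label{sec:neg}

In this section $\Pic(\kx)$ is negative definite, possibly zero. By \eqref{eq:lattice}, $\Lambda$ and $\Lambda^\perp\subset\Lambda_0$ are non-degenerate and have one positive direction each. We write $b=b_\Lambda+b_\perp$ for the corresponding decomposition of a real class $b$.

\subsection{A heart of finite length}

\begin{prop}\label{prop:heart}
There are a bounded t-structure on $\overline\kd$ with heart $\ka$ and a non-empty open cone $\kc\subset\Lambda_{\mathbb R}$ such that:

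{\rm i)} $(c,E)>0$ for all $c\in\kc$ and $0\neq E\in\ka$. In particular, $\ka$ has finite length.

{\rm ii)} After a shift of $\ku$, all $\ku_y$ lie in $\ka$.

{\rm iii)} For $c\in\kc\cap\Lambda$ and $k\geq2$ there are infinitely many non-isomorphic simple objects of $\ka$ of class $kc$ which come from $\kd(R)$.
\end{prop}

\begin{proof}
Rotate $\sigma$ so that its imaginary part $b$ is orthogonal to a positive vector of $\Lambda^\perp$. Then $b_\perp^2\leq0$, hence $b_\Lambda^2>0$. The roots in $\Lambda$ cut the positive cone of $\Lambda_{\mathbb R}$ into chambers. After a small perturbation, which does not change $X$, the stability condition $\sigma$ is rational, its plane is orthogonal to no root, and $b_\Lambda$ lies in an open chamber $\kc$.

Let $\mathcal P$ be the set of pairs $(a,b)$ as in (F1) with $b_\Lambda\in\kc$. It is connected. Indeed, the roots only remove a locally finite union of subspaces of codimension two. Ignoring them, $a$ varies in a convex set for fixed $b$, and $b$ can be moved to $b_\Lambda$ along a segment. Let $\widetilde{\mathcal P}$ be the component of the preimage of $\mathcal P$ containing $\sigma$. It surjects onto $\mathcal P$. By Lemma \ref{lem:tstr}, each rational $\tau\in\widetilde{\mathcal P}$ gives a heart $\ka^\tau\subset\overline\kd$. It consists of the objects having a model whose special fibre lies in the heart of $\tau$.

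We first prove i) for $\ka^\tau$. A non-zero $E\in\ka^\tau$ has $(b,E)\geq0$, and $(a,E)<0$ in case of equality. So if some $E\neq0$ has $(b,E)=0$, then so does a simple object $s$. By Lemma \ref{lem:lift} i), simple objects satisfy $s^2\geq-2$. Since $\Lambda\cap b^\perp$ is negative definite, the class of $s$ would be a root orthogonal to $b_\Lambda$, which is excluded. Thus $(b,E)>0$ and $\ka^\tau$ has finite length. The class of a simple object is a root or has non-negative square, so its pairing with $\kc$ has constant sign. This gives i).

Next, $\ka^\tau$ does not depend on $\tau$. Given a point of $\widetilde{\mathcal P}$, choose a rational $\tau'$ close to a small rotation of it. For all rational $\tau$ near the given point, the heart of $\tau$ is a tilt of that of $\tau'$. By Lemma \ref{lem:tstr} i), $\ka^\tau$ is a tilt of $\ka^{\tau'}$. A non-trivial tilt would give $0\neq F\in\ka^{\tau'}$ with $F[1]\in\ka^\tau$, contradicting i). Put $\ka:=\ka^\sigma$; then ii) is clear.

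For iii), note that no root in $\Lambda$ is orthogonal to $c$. So for a general rational positive $a\in\Lambda^\perp_{\mathbb Q}$ of the right sign there is a $\tau\in\widetilde{\mathcal P}$ over $(a,c)$. By (F2) there is a $\tau$-polystable object $F=\bigoplus F_i^{\oplus m_i}$ of class $c$ and phase $1/2$. The classes of the $F_i$ lie in $a^\perp$, which has one positive direction, and $(c,F_i)>0$. Hence the $\Ext$-quiver of $F$ is connected: otherwise $c$ would be a sum of two orthogonal positive classes in $a^\perp$. The symmetrized Euler form of the quiver is minus the Mukai pairing. So the dimension vector $d=(km_i)$ lies in the fundamental region, has negative square, and has all entries at least two.

By \cite[Thms.\ 1.2, 8.1]{CB}, a vector in the fundamental region is the dimension vector of a simple module over the preprojective algebra, unless it is isotropic or has an entry equal to one. The simple modules of dimension $d$ are then dense and depend on $k^2c^2+2$ parameters. By \cite[Thm.\ 5.11]{Da}, the stack of semistable objects near $F^{\oplus k}$ is \'etale locally the stack of these modules near zero, compatibly with good moduli spaces. So there are infinitely many $\tau$-stable objects $T_0$ of class $kc$.

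Lift them to $T\in\kd(R)$ by Lemma \ref{lem:lift}. By semicontinuity there are no maps between different ones. A proper non-zero subobject of $T$ in $\ka$ would give, by Lemma \ref{lem:tstr} ii), a proper non-zero subobject of $T_0$ with class in $\Lambda\subset a^\perp$. It would have phase $1/2$, contradicting stability.
\end{proof}

\subsection{Large families}

Fix $c\in\kc\cap2\Lambda$. The \emph{height} of $w\in\overline\kd$ is $|w|:=\sum_i(c,H^iw)$, where $H^i$ is the cohomology with respect to $\ka$. An object of $\ka$ is \emph{balanced of degree $k$} if its class is $kc$. For every $k\geq1$ there are infinitely many simple balanced objects of degree $k$ coming from $\kd(R)$. We call them \emph{test objects}.

Write $E\perp w$ if $\Hom(E,H^iw)=\Hom(H^iw,E)=0$ for all $i$. A given $w$ has $T\perp w$ for all but finitely many test objects $T$.

\begin{lem}\label{lem:dim}
If $E$ is balanced of degree $k$, then $\dim\Hom^*(E,w)\geq k|w|$. Equality holds if and only if $E\perp w$, and then $\Hom^{i+1}(E,w)=\Ext^1(E,H^iw)$.
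\end{lem}

\begin{proof}
The spectral sequence $\Ext^p(E,H^iw)\Rightarrow\Hom^*(E,w)$ has only the columns $p=0,1,2$, so the middle one survives. By Riemann--Roch and duality,
\[
\dim\Ext^1(E,H^iw)=k|H^iw|+\dim\Hom(E,H^iw)+\dim\Hom(H^iw,E).\qedhere
\]
\end{proof}

For a test object $T$ and $w$ in $\overline\kd$ or in $\kd(\kx)$, let $w^T$ be the fibre of the coevaluation $w\to T\otimes\sHom(w,T)^\vee$.

\begin{lem}\label{lem:ext}
Let $w\in\overline\kd$ and $|T|>|w|$. Then $H^i(w^T)$ is the universal extension
\[
0\to T\otimes\Ext^1(H^iw,T)^*\to H^i(w^T)\to H^iw\to0,
\]
and it has no simple subobject other than $T$.
\end{lem}

\begin{proof}
For $E\in\ka$ of height less than $|T|$, the space $\Ext^*(E,T)$ is concentrated in degree one. This gives the first claim for $w\in\ka$, and the general case follows by truncation. A simple subobject $s\not\cong T$ would be a subobject of $H^iw$ over which the extension splits. Then $\Ext^1(H^iw,T)\to\Ext^1(s,T)$ would be zero. But this map is surjective, and its target has dimension $(s,T)>0$.
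\end{proof}

A \emph{family} is an object of $\kd(\kx)$ whose fibres at all points of $Y$ are balanced objects of $\ka$. It is \emph{$h$-large} if no fibre has a simple subobject or quotient of height at most $h$. In that case $E_y\perp w$ whenever $|w|\leq h$.

In Section \ref{sec:diag} we take $M:=\sHom(T,\ku)[1]$ for a test object $T$ of large height, so that all $\kv_y$ lie in $\ka$. For $k\gg0$ the class $kc-[\kv_y]$ lies in $\kc$. By Proposition \ref{prop:heart} iii), we can add a constant object to $\kv^{\oplus2}$ and obtain a family $\kv^+$.

\begin{lem}\label{lem:large}
For every $h$, the family $\kv^+$ is an iterated extension of shifts of three $h$-large families.
\end{lem}

\begin{proof}
Choose a test object $T$ of height larger than $h$ and $|\kv^+_y|$, and let $E':=(\kv^+)^T$. Choose a test object $T'$ of height larger than $|E'_y|$, and let $E''$ be the cone of $T'\otimes\sHom(T',E')\to E'$. By Lemma \ref{lem:ext} and its dual, every simple subobject of $E''_y$ is $T$ or $T'$, and every simple quotient is $T'$. So $E''$ is $h$-large. The other two families are $T\otimes\sHom(\kv^+,T)^\vee[-1]$ and $T'\otimes\sHom(T',E')[1]$, whose fibres are sums of copies of $T$ and of $T'$.
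\end{proof}

\subsection{Minimal tuples}\label{sec:minimal}

Fix $C\in\Db(\kx)$. For $E_1,\dots,E_m\in\kd(\kx)$ put
\[
H(E_1,\dots,E_m):=p_*\Big(C\otimes\bigotimes_{i=1}^m\sHom(E_i,\kv)\Big)\in\Db(\kx^m).
\]
Here $p:\kx^m\times\kx\to\kx^m$ is the projection, $E_i$ is pulled back from the $i$-th factor, and $C$ and $\kv$ from the last one. The restriction of $H(\kv,\dots,\kv)$ to the diagonal of $Y^m$ is $\Psi(C)$. By the projection formula, for each $j$,
\begin{equation}\label{eq:rep}
H(E_1,\dots,E_m)=\sHom(E_j,w),\qquad w:=p_*\Big(\kv\otimes C\otimes\bigotimes_{i\neq j}\sHom(E_i,\kv)\Big),
\end{equation}
and $w$ depends only on the other $m-1$ variables. For $E_i\in\overline\kd$ the same formulas define a complex of $\overline K$-vector spaces. Let $\delta(E_1,\dots,E_m)$ be the total dimension of its cohomology.

Let $\mu$ be the minimum of $\delta$ over all tuples of test objects of degree one. For balanced objects of degrees $k_i$ we have
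\begin{equation}\label{eq:min}
\delta(E_1,\dots,E_m)\geq\mu\,k_1\cdots k_m.
\end{equation}
Indeed, by \eqref{eq:rep} and Lemma \ref{lem:dim}, replacing one $E_j$ by a test object $T\perp w$ of degree one does not increase $\delta/(k_1\cdots k_m)$. Call a tuple of families \emph{minimal} if equality holds in \eqref{eq:min} at every point of $Y^m$.

\begin{lem}\label{lem:minimal}
Let $(E_1,\dots,E_m)$ be minimal, and let $w$ be as in \eqref{eq:rep}.

{\rm i)} $H(E_1,\dots,E_m)$ has locally free cohomology on $Y^m$.

{\rm ii)} The fibres of $w$ have constant height $h$, and $E_{j,y}\perp w_z$ for all points $y$ and $z$.

{\rm iii)} The tuple stays minimal if $E_j$ is replaced by an $h$-large family.
\end{lem}

\begin{proof}
The space $Y^m$ is reduced and $\delta$ is constant on it, so i) follows from semicontinuity. Put $h:=\mu\prod_{i\neq j}k_i$. Applying \eqref{eq:min} with a test object $T\perp w_z$ in the $j$-th place gives $|w_z|\geq h$. Thus
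\[
k_jh=\dim\Hom^*(E_{j,y},w_z)\geq k_j|w_z|\geq k_jh.
\]
Now ii) and iii) follow from Lemma \ref{lem:dim}.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $(E_1,\dots,E_m)$ be minimal. Then every lowering operator $\theta$ on a subvariety $Z$ vanishes on the restriction of $H(E_1,\dots,E_m)$ to the diagonal $Z\subset Y^m$.
\end{lem}

\begin{proof}
We show by induction on $j$ that $\theta$ vanishes on the pull-back under $z\mapsto(z,\dots,z,y_{j+1},\dots,y_m)$, for all $y_i\in Y(K)$. For $j=0$ this pull-back is a sum of shifts of $\ko_Z$.

For $j\geq1$, let $\kg$ be the pull-back under $(z,y)\mapsto(z,\dots,z,y,y_{j+1},\dots,y_m)$. It has locally free cohomology on $Y\times Y$. It suffices to find a bundle $\ke$ as in Lemma \ref{lem:hartogs}.

By \eqref{eq:rep}, $\kg=\sHom(p_2^*E_j,p_1^*w)$ for some $w\in\kd(\kx)$. By Lemma \ref{lem:minimal}, $|w_z|$ is constant and $E_{j,y}\perp w_z$. Choose a test object $T$ of height larger than $|w_z|$ and $|E_{j,y}|$. By Lemma \ref{lem:ext}, $|w^T_z|$ is constant and $E_{j,y}\perp w^T_z$. So by Lemma \ref{lem:dim} the cohomology sheaves of $\sHom(p_2^*E_j,p_1^*w^T)$ are locally free on $Y\times Y$. Let $\ke$ be their direct sum. Its restriction to $z\times Y$ is the sum of the bundles $\sHom(E_j,H^iw^T_z)[1]$.

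Since $\Ext^{>2}$ vanishes on $\ka$, the obstruction to lifting $H^iw^T_z\to H^iw_z$ to a morphism $H^iw_z^T\to w_z[i]$ lies in
\[
\Ext^2(H^iw^T_z,H^{i-1}w_z)=\Hom(H^{i-1}w_z,H^iw^T_z)^*.
\]
This is zero by Lemma \ref{lem:ext}. A lift induces a morphism
\[
\sHom(E_j,H^iw^T_z)[1]\longrightarrow\kg|_{z\times Y}[i+1].
\]
On the fibre of $\kh^0$ at $y$ it is $\Ext^1(E_{j,y},H^iw^T_z)\to\Ext^1(E_{j,y},H^iw_z)$. This is surjective because $\Ext^2(E_{j,y},T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for negative definite $\Pic(\kx)$]
Start from a constant tuple $(T_1,\dots,T_m)$ of test objects attaining $\mu$. By Lemmas \ref{lem:large} and \ref{lem:minimal} iii), $\kv^+$ is built from three families $E_1$ for which $(E_1,T_2,\dots,T_m)$ is minimal. For each of them do the same in the second place, and so on. This exhibits $H(\kv^+,\dots,\kv^+)$ as an iterated extension of $3^m$ shifts of complexes $H(E_1,\dots,E_m)$ attached to minimal tuples.

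The complex $\Psi(C)$ is a summand of its restriction to the diagonal. So Lemmas \ref{lem:minimal} i) and \ref{lem:thick} give condition (i) of Lemma \ref{lem:reduce}. Lemma \ref{lem:vanish} gives condition (ii) with $N=3^m$, which is independent of $C$.
\end{proof}

\section{The remaining deformations}\label{sec:rest}

The lattice $\mathrm{NS}(X)$ is hyperbolic. So if $\Pic(\kx)$ is not negative definite, it either contains a class of positive square or has a non-zero radical.

\subsection{A positive class}

In the first case the theorem follows from Corollary \ref{cor:proj} and the next lemma.

\begin{lem}\label{lem:proj}
Let $\kx$ be a formal deformation of a projective hyperk\"ahler manifold or K3 surface. If $\Pic(\kx)$ contains a class of positive square, the general fibre is projective.
\end{lem}

\begin{proof}
The deformation is pulled back from the Kuranishi family along a map $\phi:\ko_{\mathrm{Def}(X),0}\to R$. Let $T$ be a small irreducible contractible Stein representative of the germ defined by $\ker\phi$, and let $\mathfrak X\to T$ be the family over it. The given class stays of type $(1,1)$ on $T$. So all fibres are projective by \cite{Hu}.

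For very general $s\in T$, every integral $(1,1)$-class on $\mathfrak X_s$ stays of type $(1,1)$ on $T$. Hence there is a line bundle $\mathcal L$ on $\mathfrak X$ with finitely many sections $s_i$ which embed $\mathfrak X_s$. Consider the quotient of $\mathcal L$ by the $s_i$, and, on $\mathfrak X\times_T\mathfrak X$, the quotient of $\mathcal I_\Delta\otimes(\mathcal L\boxtimes\mathcal L)$ by the $s_i\boxtimes s_j-s_j\boxtimes s_i$. Both are supported over a proper analytic subset of $T$. So they are killed by some $0\neq g\in\ko_{T,0}$. As $\phi(g)\neq0$, they vanish on the general fibre, which is therefore embedded by the $s_i$.
\end{proof}

\subsection{An isotropic radical}

Now let $\vartheta(f)$ generate the radical of $\Pic(\kx)$. Then $f$ is primitive and isotropic, and $(f,v)=0$. Perturb $\sigma$ and use (F4) to replace $(S,\alpha)$ by $(M_\sigma(f),\alpha')$. Lemma \ref{lem:HH} is unaffected. Point sheaves are now stable of class $\pm f$. We may assume that they have phase $1$ and that the objects parametrized by $X$ have phase in $(0,1)$. By stability and Serre duality, $\ku_0$ has Tor-amplitude $[-1,0]$. Its rank is zero.

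\begin{lem}\label{lem:comm}
There is a commutative twisted deformation $(\ks,\alpha)$ of $(S,\alpha)$ over $R$ such that $\ku_0$ lifts to a twisted perfect complex $\ku$ on $\ks\times_R\kx$.
\end{lem}

\begin{proof}
Argue as for Proposition \ref{prop:deform}, allowing only extensions of the surface and of the two gerbes. Such extensions exist. They may be changed by $H^1(T_S)$, $H^2(\ko_S)$ and $H^2(\ko_X)$. By Lemma \ref{lem:HH}, the resulting obstructions fill an affine hyperplane in $\Ext^2(\ku_0,\ku_0)$. We must show that it contains zero.

Fix $s\in S$ and let $\lambda(o):=\mathrm{tr}(o|_{s\times X})\in H^2(X,\ko_X)$. Restrict to a section through $s$. If $o$ is one of our obstructions, $\lambda(o)$ is then the obstruction to extending the determinant of a complex of rank zero. This determinant is an untwisted line bundle of class $\pm\vartheta(f)\in\Pic(\kx)$, so $\lambda(o)=0$. The same computation, for a first order deformation of $X$ along which $\vartheta(f)$ does not extend, shows that $\lambda\neq0$. So the hyperplane is $\ker\lambda$.
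\end{proof}

The rest of Section \ref{sec:surface} applies verbatim with $\kd(\kt):=\Db(\ks\times_R\kt,\alpha)$. Let $J$ be the general fibre of $\ks$. For $y\in\kx(R)$ the line bundle $\det\ku_y$ has square $v^2>0$. So $J$ is projective: for a K3 surface use Lemma \ref{lem:proj}, and on an abelian surface this bundle or its dual is ample.

By \eqref{eq:lattice} we have $\Lambda\subset f^\perp$. Thus all $\alpha$-twisted coherent sheaves on $J$ have rank zero, also after finite extensions of $K$. Locally on $J\times Y$ the complex $\ku$ is given by a square matrix, whose determinant is therefore non-zero on every $J\times y$. So $\ku$ is a $Y$-flat family of pure sheaves of dimension one. The determinant defines a morphism $\pi:Y\to P$ to a projective Hilbert scheme of curves on $J$ (see \cite{Co}). Let $\Gamma\subset J\times P$ be the universal curve.

Fix a smooth very ample curve $D\subset J$ of larger degree than the fibres of $\Gamma$, and put $\ko(1):=\ko(D)$. The gerbe $\alpha$ is trivial on the closure of $D$ in $\ks$, because $H^2(\mathbb G_m)$ and $H^2(\ko)$ vanish on a complex curve. So there is a twisted line bundle $T$ on this closure, and we take $M:=\sHom(T,\ku)[1]$ in Section \ref{sec:diag}.

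Put $\kw:=\kv^\vee[1]$. This is a sheaf on $J\times Y$ which is killed by the equation of $\Gamma$. Locally it is the cokernel of a square matrix whose determinant is a power of that equation. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
\Psi(C)[m]=p_{Y*}(\kw^{\boxtimes m}\otimes\kg),\qquad\kg:=p_{J^m*}(\kv^{\boxtimes m}\otimes C)\in\Db(J^m,\alpha^{\boxtimes m}).
\end{equation}
The next two lemmas complete the proof of Theorem \ref{thm:main}.

\begin{lem}
Condition {\rm(ii)} of Lemma \ref{lem:reduce} holds.
\end{lem}

\begin{proof}
The functor $\Xi(\kg):=p_{Y*}(\kw^{\boxtimes m}\otimes\kg)|_Z$ sends sheaves to complexes in degrees $[-d,d]$, for some fixed $d$. By Corollary \ref{cor:proj}, $\kg$ is a bounded complex of coherent twisted sheaves. Let $\kg'$ be its subcomplex of terms of degree at least $i-d$. Then $\Xi(\kg')\to\Xi(\kg)$ is surjective on $\kh^i$, and $\Xi(\kg')$ lies in degrees at least $i-2d$. So $\theta^{2d+1}$ kills $H^i\omega(\Xi(\kg))$.
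\end{proof}

\begin{lem}
Condition {\rm(i)} of Lemma \ref{lem:reduce} holds.
\end{lem}

\begin{proof}
Suppose that $Z'\subsetneq Z$ is not a zero locus. Replace $P$ by $\pi(Z)$ and $\Gamma$ by its restriction. Then $Z'$ dominates $P$, since otherwise a hypersurface in $P$ would make it a zero locus. In this proof the words regular, flat (over $Z$) and locally free refer to what happens over the general point of $Z'$. We use openness of flatness and generic flatness \cite{Ki}.

For a projective morphism $p$ to $Z$ and an untwisted complex $G$ on its source, Serre vanishing has two consequences.
\begin{enumerate}
\item[(1)] If $G$ has flat cohomology sheaves, then $p_*G$ is regular. Indeed, a flat sheaf $G$ has a right resolution by sums of twists $G(k)$ with $k\gg0$. Their direct images are locally free, and Lemma \ref{lem:thick} applies.
\item[(2)] If $G$ is bounded and $p_*G(k)$ is regular for all $k\gg0$, then $G$ has flat cohomology sheaves. Indeed, $p_*(\kh^i(G)(k))$ is then locally free for all $k\gg0$.
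\end{enumerate}

\emph{Step 1: $p_{Z*}(\kw\otimes\kw^\vee\otimes G)$ is regular for all $G\in\Db(J\times P)$.}
The twists $\ko(k)$ generate the derived category over the generic point of $P$. So it suffices to take $G=\ko(k)$. For $k=0$ the claim holds because $\dim\Ext^*(\kv_y,\kv_y)$ is constant. Passing from $k-1$ to $k$ changes the complex by the direct image of $(\kw\otimes\kw^\vee)(k)|_{D\times Z}$. On $D\times Y$ the twist is trivial, and $\kw|_{D\times Y}$ is a sheaf which is finite and flat over $Y$. It is thus a quotient of the pull-back of its direct image, with locally free kernel. Hence the tensor product is a complex of vector bundles, and (1) applies.

\smallskip
Let $\widetilde\Gamma$ be the normalization of $\Gamma_{\rm red}$. Its general fibres over $P$ are smooth curves. Let $\nu:\widetilde\Gamma\times_PZ\to J\times Z$ be the natural map.

\emph{Step 2: $\nu^*\kw$ is an iterated extension of shifts of locally free twisted sheaves.}
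By Step 1, applied to the direct images of the $\ko_{\widetilde\Gamma}(k)$, and by (2), the complex $\nu^*\kw\otimes\nu^*\kw^\vee$ has flat cohomology. Its top cohomology is the ordinary tensor product $Q\otimes Q'$, where $Q=\kh^0(\nu^*\kw)$ and $Q'=\kh^1(\nu^*\kw^\vee)$. These are the cokernels of a square matrix with determinant zero and of its transpose.

Let $z$ be a general point of $Z'$, with maximal ideal $\mathfrak m$. The restriction $Q'_z$ has positive rank on a smooth curve, so locally it has a non-zero free summand. By flatness of $Q\otimes Q'$, the composition
\[
\mathrm{gr}_{\mathfrak m}(\ko_Z)\otimes Q_z\otimes Q'_z\longrightarrow\mathrm{gr}_{\mathfrak m}(Q)\otimes Q'_z\longrightarrow\mathrm{gr}_{\mathfrak m}(Q\otimes Q')
\]
is injective. Hence so is $\mathrm{gr}_{\mathfrak m}(\ko_Z)\otimes Q_z\to\mathrm{gr}_{\mathfrak m}(Q)$, and $Q$ is flat by the local criterion.

A flat sheaf on a smooth relative curve has projective dimension at most one. So $V:=\kh^{-1}(\nu^*\kw)$ is locally free, and its rank is everywhere positive. For $k\gg0$ the sheaf $V(-k)\otimes p^*p_*(V^\vee\otimes Q(k))$ is locally free and surjects onto $Q$, with locally free kernel. This proves Step 2.

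\smallskip
\emph{Step 3.} Let $\kg$ be as in \eqref{eq:kunneth}. The complexes $G\in\Db(J^m\times P)$ for which $p_{Z*}(\kw^{\boxtimes m}\otimes\kg\otimes G)$ is regular form a thick subcategory $\mathcal N$. It contains all complexes which vanish over the generic point of $P$.

The pull-back of $\kg$ to the $m$-th fibre power of $\widetilde\Gamma$ over $P$ has flat cohomology over a dense open subset of $P$. So by Step 2 and (1), $\mathcal N$ contains the direct images of all line bundles on this fibre power. Over the generic point of $P$, direct images of line bundles on $\widetilde\Gamma$ generate all complexes supported on the curve $\Gamma$. Hence $\ko_\Gamma^{\boxtimes m}\in\mathcal N$. Finally, $\kw$ is a summand of the derived tensor product $\kw\otimes\ko_\Gamma$, because the equation of $\Gamma$ kills it. By \eqref{eq:kunneth}, $\Psi(C)|_Z$ is regular.
\end{proof}

\appendix
\section{Lifting t-structures}

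Results of the following kind are familiar for algebraic families and for deformations of categories; compare \cite{AP} and the survey \cite{Pe}. We prove the version used above.

Let $\ka_0$ be a noetherian heart of a bounded t-structure on $\kd_0$. For $E\in\kd(R)$, write $E_0\in\kd_0$ for its special fibre and $E_K$ for its image in $\kd(R)[1/t]$. Call $E$ \emph{flat} if $E_0\in\ka_0$. Flatness is preserved by the base changes $R\to R'$, so the lemma passes to $\overline\kd$.

\begin{lem}\label{lem:tstr}
{\rm i)} The images of the flat objects form the heart of a bounded t-structure on $\kd(R)[1/t]$. If $E_0$ lies in degrees $[a,b]$, so does $E_K$.

{\rm ii)} If $E$ is flat, every short exact sequence in this heart with middle term $E_K$ comes from a triangle of flat objects with middle term $E$.

{\rm iii)} The Mukai vector of $E_0$ depends only on $E_K$.
\end{lem}

\begin{proof}
View $\kd(R)$ as the category of derived $t$-complete complexes of $B$-modules with special fibre in $\kd_0$. Let $i_*$ be restriction of scalars along $B\to B_0$, and write $E/t^n$ for the cone of $t^n$.

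There are triangles $G[1]\to i^*i_*G\to G$. So for $G,G'\in\ka_0$, the functor $i_*$ is bijective on $\Hom(G,G'[k])$ for $k\leq0$. By \cite[1.3.13, 1.3.14]{BBD}, the extension closure $\kb$ of $i_*\ka_0$ is the heart of a bounded t-structure on the triangulated subcategory $\kd_{\rm tor}\subset\kd(R)$ generated by $i_*\kd_0$. Filtering a subobject shows that $i_*\ka_0$ is closed under quotients in $\kb$. Objects of $\kb$ have special fibre in degrees $[-1,0]$ and Mukai vector zero. An object $E$ killed by $t^n$ is a summand of $E/t^n$. It lies in $\kd_{\rm tor}$, since a category with a bounded t-structure is idempotent complete. This proves iii).

Let $E_0$ lie in degrees $[a,0]$ with $a<0$, and put $M_n:=H^0(E/t^n)\in\kb$. The kernel of $M_{n+1}\twoheadrightarrow M_n$ is $t^nM_{n+1}$. Under multiplication by $t$ these kernels are successive quotients of $M_1\in i_*\ka_0$. So for $n\geq n_0$ they stabilize to some $i_*G$.

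Put $N_n:=t^{n_0}M_{n+n_0}$. The kernel of $t$ on $N_n$ dies in $N_{n-1}$. Hence the pro-object $(N_n/t)$ is isomorphic to $i_*G$. It follows that the homotopy limit $N$ of the $N_n$ is flat, with special fibre $G$. The kernels of the epimorphisms $t^{n_0}:M_n\to N_n$ are constant for $n\geq n_0$. So the homotopy limit $M$ of the $M_n$ is an extension of $N$ by an object of $\kb$.

Let $E'$ be the fibre of $E\to M$. Then $E'/t$ is isomorphic to the pro-object $((\tau_{\leq-1}(E/t^n))/t)$, so it lies in degrees at most $-1$. As the special fibre of $M$ lies in degrees $[-1,0]$, we find that $E'_0$ lies in degrees $[a,-1]$. By induction, $E_K$ has a filtration whose factors are images of flat objects placed in the degrees $a,\dots,0$, in this order. Negative $\Ext$'s between flat objects vanish by semicontinuity. This proves i).

For ii), represent the quotient map by $g:E\to F$ with $F$ flat, and apply the construction to the cone of $g$. It gives a triangle $E'\to\mathrm{Cone}(g)\to M$ with $E'[-1]$ flat and $M_K=0$. The cone $F'$ of $E'[-1]\to E$ is also the fibre of $F\to M$. So $F'_0$ lies in degrees $[-1,0]\cap[0,1]$. Thus $F'$ is flat, and $F'_K\cong F_K$.
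\end{proof}

\end{document}
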